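\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf N}
\newcommand{\Two}{\mathbf 2}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\below}{\sqsubseteq}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Idl}{\operatorname{\mathsf{Idl}}}

\title{Exponentials of FS-Domains in Constructive and\\ Predicative Univalent Foundations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exponentials of continuous dcpos in constructive and predicative univalent foundations. Classically, Jung's FS-domains form the largest cartesian closed category of countably based pointed continuous dcpos. We show that their closure under exponentials is equivalent to Bishop's limited principle of omniscience (LPO), where each FS-domain is given by a countable basis with decidable order and explicit separating sets. Enlarging the class does not help: if any class of domains that contains the FS-domains is closed under exponentials, then weak LPO holds. The same construction yields a computable FS-domain whose function space has no effective presentation with computable evaluation. In contrast, the retracts of bifinite domains (RB-domains) are cartesian closed constructively and predicatively. Under countable choice and Brouwer's weak continuity principle, they are exactly the FS-domains whose exponentials into all FS-domains are coherent domains.
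\end{abstract}

\section{Introduction}

A category of domains can interpret a higher-order language only if it is closed under exponentials, and the continuous dcpos are not. Following Smyth's work on the algebraic case~\cite{Smyth83}, Jung~\cite{Jung90,AJ94} showed that the countably based pointed continuous dcpos have a largest cartesian closed full subcategory, that of the \emph{FS-domains}. This class was recently shown to be strictly larger than that of the RB-domains~\cite{CKLa,Abbadini}, and to be closed under the probabilistic powerdomain~\cite{XSZ}.

De Jong and Escard\'o~\cite{dJE21} developed domain theory in univalent foundations without excluded middle, choice or resizing. They left for future work a theory of algebraic and continuous exponentials, and also asked which classical theorems have no constructive and predicative counterpart. We show that Jung's theorem is one of these, we determine what its closure statement costs, and we identify a part of it that survives.
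\begin{enumerate}
\item FS-domains are closed under exponentials if and only if LPO holds (Theorem~\ref{main}).
\item If some class of domains contains the FS-domains and is closed under exponentials, then weak LPO holds (Theorem~\ref{wlpo}).
\item There is a computable FS-domain $D$ such that $D^D$ is not effectively given in any way that makes evaluation computable (Theorem~\ref{computable}). This is a statement of ordinary classical mathematics.
\item RB-domains are cartesian closed constructively and predicatively (Theorem~\ref{rb}). Under two principles of Brouwer's intuitionism, an FS-domain $D$ is an RB-domain if and only if $E^D$ is a coherent domain for every FS-domain $E$ (Theorem~\ref{char}).
\end{enumerate}

The negative results do not come from an undecidable order. Our FS-domains have countable bases with decidable order and explicit finite separating sets. The obstruction is geometric. The squares in the plane form an FS-domain under reverse inclusion, and so do the squares together with the rectangles whose width exceeds their height by $\delta$, uniformly in $\delta$. However small $\delta>0$ is, no monotone map rounds these rectangles to squares while staying close to the identity. For $\delta=0$ the identity does so. A good enough description of the function space therefore decides whether $\delta=0$.

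\paragraph*{Organization}
\emph{Section~\ref{s:found}}: Foundations.
\emph{Section~\ref{s:coh}}: Coherence.
\emph{Section~\ref{s:fs}}: FS-systems, FS-domains, step functions.
\emph{Section~\ref{s:exp}}: Squares and rectangles, necessity and sufficiency of omniscience, computability.
\emph{Section~\ref{s:rb}}: RB-domains, their exponentials and their characterization.
\emph{Section~\ref{s:concl}}: Conclusion and future work.

\paragraph*{Related Work}
In predicative univalent foundations, small bases for exponentials have been constructed when the codomain has all small suprema~\cite[Section~4.13]{dJ}, \cite{dJE25}. Effectively given continuous domains go back to Smyth~\cite{Smyth77}, and Spreen~\cite{Spreen} proved an effective version of Smyth's maximality theorem for algebraic domains. Taylor~\cite{Taylor} observed that cartesian closure of Scott domains requires decidable consistency, and suggested identifying the largest cartesian closed category constructively. We know of no earlier result on the constructive or effective closure of FS-domains under exponentials.

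Formal balls were shown to give FS-domains by Lawson~\cite{Lawson}. Chen, Kou and Lyu~\cite{CKLa} proved that the domain of discs is not an RB-domain, and Abbadini~\cite{Abbadini} proved the same for squares. Those theorems concern maps with finite image. Our Lemma~\ref{rounding} concerns arbitrary monotone maps on a perturbed domain, and its proof is a finite telescoping sum that uses neither result. It rests on the failure of Riesz interpolation in the cone over a square, which is familiar from Namioka and Phelps~\cite{NP}.

Luan and Li~\cite{LL} proved classically that an FS-domain $D$ is an RB-domain if and only if $E^D$ is a Lawson-compact domain for every Lawson-compact domain $E$. Theorem~\ref{char} is an intuitionistic relative of their result in which $E$ ranges only over FS-domains. Classically this weaker condition always holds. Lemma~\ref{six} and Section~\ref{s:suff} adapt arguments of Jung~\cite{Jung90,AJ94}, and Theorem~\ref{rb} is a constructive version of classical facts~\cite{AJ94,LL}.

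\section{Foundations}\label{s:found}

We use the type theory of~\cite{dJE21}: intensional Martin-L\"of type theory with universes, propositional truncation, and functional and propositional extensionality. Existence and disjunction are truncated. \emph{Small} means equivalent to a type in $\mathcal U_0$. Dcpos have suprema of small directed families, maps between them are Scott continuous, and $E^D$ is the dcpo of such maps with the pointwise order. Finitely many choices can always be made when proving a proposition, and we do so tacitly. A \emph{finite poset} is a decidable partial order on some $\mathsf{Fin}(n)$.

\begin{definition}[LPO, WLPO]
\emph{LPO} says that $\exists_n\,\alpha_n=1$ is decidable for every $\alpha:\N\to\Two$. \emph{Weak LPO}, or \emph{WLPO}, says that $\forall_n\,\alpha_n=0$ is decidable for every such $\alpha$.
\end{definition}

LPO implies WLPO. Neither is provable, because Church's thesis refutes WLPO and is consistent with univalent type theory~\cite{SU}.

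\begin{definition}[Small basis, domain]
A dcpo is \emph{continuous} if each element is the supremum of some small directed family of elements way below it. A \emph{small basis} of a dcpo $X$ is a map $\beta:B\to X$ with $B$ small such that, for all $x$, the propositions $\beta(b)\ll x$ are small and the $\beta(b)$ way below $x$ form a directed family with supremum $x$. A \emph{domain} is a pointed dcpo that has a small basis.
\end{definition}

We usually omit $\beta$. The following facts are from~\cite{dJE21,dJE25}. In a domain, $\below$ and $\ll$ have small values, and if finitely many elements are way below $x$, then they are way below a basis element that is way below $x$. An \emph{abstract basis} is a small transitive relation $(B,\prec)$ with this finite interpolation property. Its ideals, that is, its $\prec$-directed lower subsets, form a dcpo $\Idl(B,\prec)$. The principal ideals $\dn x=\{z\mid z\prec x\}$ are a small basis, every ideal $I$ is the directed union of the $\dn x$ with $x\in I$, and $I\ll J$ holds if and only if $I\subseteq\dn x$ for some $x\in J$. Conversely, a dcpo with small basis $B$ is isomorphic to $\Idl(B,\ll)$.

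\begin{lemma}\label{criterion}
Let $X$ be a dcpo whose order has small values, and let $\beta:B\to X$ with $B$ small. Suppose we are given, for each $x$, a small directed family of elements $\beta(b)\ll x$ with supremum $x$. Then $\beta$ is a small basis.
\end{lemma}
\begin{proof}
An element is way below $x$ exactly when it is below a member of the given family. This condition is small, and it makes the family cofinal among the $\beta(b)\ll x$.
\end{proof}

\begin{lemma}[Discretization]\label{disc}
Let $F$ be a finite poset and $f:F\to\Idl(B,\prec)$ monotone, and let $L_p\subseteq f(p)$ be a finite list for each $p:F$. There exists $\varphi:F\to B$ such that $\varphi(p)\in f(p)$, every member of $L_p$ is $\prec\varphi(p)$, and $\varphi(q)\prec\varphi(p)$ whenever $q<p$.
\end{lemma}
\begin{proof}
Proceed along a linear extension of $F$. The elements $\varphi(q)$ with $q<p$ lie in $f(p)$, which is directed.
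\end{proof}

We also apply this to finite decidable preorders, by identifying equivalent elements.

\section{Coherence}\label{s:coh}

\begin{definition}[Coherent]
A domain is \emph{coherent} if for every finite list of pairs $a_i\ll b_i$ there exists a finite list $F$ such that
\begin{enumerate}
\item each member of $F$ is an upper bound of the $a_i$;
\item each upper bound of the $b_i$ is above some member of $F$.
\end{enumerate}
\end{definition}

By interpolation, we may equivalently ask that the members of $F$ be way above the $a_i$. Classically, coherence is Lawson compactness~\cite{AJ94}. Constructively it carries a decision, because $F$ is either empty or not.

Let $Q$ be the ideal completion of the six-element poset $\bot<u,v<c,d<t$, in which $u,v$ are incomparable and so are $c,d$.

\begin{lemma}\label{six}
If $X$ is a domain and $Q^X$ is continuous, then $X$ is coherent.
\end{lemma}
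\begin{proof}
First consider two pairs, and interpolate to get $a\ll e\ll b$ and $a'\ll e'\ll b'$. Write $U=\{x\mid a\ll x\}$ and $V=\{x\mid a'\ll x\}$. For $w\in\{c,d\}$ and a small-valued Scott open $W\subseteq U\cap V$, define $\varphi_{w,W}:Q^X$ by
\[
\varphi_{w,W}(x)=\{\bot\}\cup\{u\mid x\in U\}\cup\{v\mid x\in V\}\cup\{w\mid x\in U\cap V\}\cup\{c,d,t\mid x\in W\}.
\]
The map $x\mapsto\{\bot\}\cup\{u\mid e\ll x\}$ is way below $\varphi_{c,\emptyset}$, because $u\in\varphi_{c,\emptyset}(e)$. So is the corresponding map for $e'$ and $v$. By continuity of $Q^X$, some $\psi\ll\varphi_{c,\emptyset}$ lies above both.

For a finite list $F$ of basis elements in $U\cap V$, let $W_F$ be the set of elements way above a member of $F$. The $\varphi_{d,W_F}$ form a small directed family with supremum $\varphi_{d,U\cap V}\sqsupseteq\varphi_{c,\emptyset}$. Hence $\psi\below\varphi_{d,W_F}$ for some $F$. If $x$ is above $b$ and $b'$, then the ideal $\psi(x)$ contains $u$ and $v$, and so it contains an upper bound of them. This must be $c$, as $\psi\below\varphi_{c,\emptyset}$. Thus $c\in\varphi_{d,W_F}(x)$, which means that $x\in W_F$. So $F$ is as required.

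The general case is by induction, starting with the list $[\bot]$ for no pairs. Let $F$ serve for the first $n$ pairs, with members way above $a_1,\dots,a_n$. For each $f\in F$, choose $f'\ll f$ above these $a_i$ and apply the binary case to $f'\ll f$ and $a_{n+1}\ll b_{n+1}$. Concatenate the resulting lists.
\end{proof}

\section{FS-Domains}\label{s:fs}

Classically, an FS-domain is a pointed dcpo whose identity is a directed supremum of maps $f$ that are \emph{finitely separated}: there is a finite set $M$ such that each $x$ has an $m\in M$ with $f(x)\below m\below x$. We impose this condition on a basis and supply all witnesses as data. Rationals, tuples and lists are coded by natural numbers.

\begin{definition}[FS-system]
An \emph{FS-system} is a decidable subset $P$ of $\N$ with a decidable preorder $\le$, a least element $\bot$, monotone maps $g_k:P\to P$ and finite lists $M_k$ of elements of $P$, for $k:\N$, such that for all $k$ and $x$:
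\begin{enumerate}[label=(F\arabic*)]
\item $g_kx\le g_{k+1}g_{k+1}x$;
\item there is $m\in M_k$ with $g_kx\le m\le x$.
\end{enumerate}
\end{definition}

It follows that $g_kx\le g_{k+1}x\le x$. We use the letters $g_k$ and $M_k$ for every system.

\begin{construction}[$\D(P)$, $G_k$]
Write $x\prec y$ if $x\le g_ky$ for some $k$. This is an abstract basis, since $x_1,x_2\le g_ky$ implies $x_1,x_2\prec g_{k+1}y\prec y$. Let $\D(P)=\Idl(P,\prec)$. Its ideals are also lower sets for $\le$. Define $G_k:\D(P)\to\D(P)$ by
\[
G_k(I)=\bigcup_{x\in I}\dn g_kx .
\]
These maps are continuous and increase with $k$, and by (F1) their supremum is the identity. Moreover,
\begin{equation}\label{GG}
G_k\below G_{k+2}\circ G_{k+2}.
\end{equation}
Indeed, if $x\in I$, then $y=g_{k+1}x\prec g_{k+2}x$ lies in $G_{k+2}(I)$, and $g_kx\le g_{k+2}y$.
\end{construction}

\begin{definition}[FS-domain]
An \emph{FS-domain} is a dcpo isomorphic to $\D(P)$ for some FS-system $P$.
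\end{definition}

For example, a finite pointed poset is an FS-system with $g_k=\id$, so $Q$ is an FS-domain.

\begin{remark}\label{classical}
Classically, these are exactly Jung's countably based pointed FS-domains. Given an ideal $I$, directedness and finiteness of $M_k$ give one $m\in M_k\cap I$ above all $g_kx$ with $x\in I$. So $G_k(I)\subseteq\dn m\subseteq I$, and $G_k$ is finitely separated. Conversely, a finitely separated $f$ satisfies $f(x)\ll x$, and hence $f^2\ll\id$. In the countably based case the identity is the supremum of an increasing sequence of such maps, and a subsequence $(g_k)$ of their squares satisfies (F1). Let $P$ be a countable basis that contains $\bot$ and the separating sets and is closed under the $g_k$. Then $\prec$ is $\ll$ on $P$.
\end{remark}

\begin{lemma}\label{fscoh}
FS-domains are coherent.
\end{lemma}
\begin{proof}
Given $a_i\ll b_i$ in $\D(P)$, choose $k$ and $x_i,y_i\in b_i$ with $a_i\subseteq\dn x_i$ and $x_i\le g_ky_i$. List the ideals $\dn m$ for those $m\in M_k$ that are above every $x_i$. An ideal containing all $b_i$ contains some $y$ above all $y_i$, and (F2) for $y$ gives a listed $\dn m$ inside it.
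\end{proof}

Fix two FS-systems $P$ and $P'$.

\begin{definition}[Step function, test]
For $x:P$ and $y:P'$, the \emph{step function} $(x\Rightarrow y):\D(P)\to\D(P')$ sends $I$ to $\dn\bot\cup\{z\mid x\in I\text{ and }z\prec y\}$. A \emph{test} is a finite list of pairs $(x,y):P\times P'$. A map $f:\D(P)\to\D(P')$ \emph{passes} it if $y\in f(\dn x)$ for each listed pair.
\end{definition}

\begin{lemma}\label{step}
\leavevmode
\begin{enumerate}
\item If a directed supremum of maps passes a test, then so does one of the maps.
\item If $y\in f(\dn x)$, then $(x\Rightarrow y)\ll f$.
\item If $(x\Rightarrow y)\below f$ and $x\prec x'$ and $y'\prec y$, then $y'\in f(\dn x')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Directed suprema are pointwise unions, which gives (i). If $y\in f(\dn x)$, then $(x\Rightarrow y)\below f$, because $x\in I$ implies $\dn x\subseteq I$. Together with (i) this gives (ii). Item (iii) is immediate.
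\end{proof}

\section{Exponentials of FS-Domains}\label{s:exp}

\subsection{Squares and Rectangles}

Throughout, a rectangle is a closed axis-parallel rectangle with rational coordinates, possibly degenerate. Its \emph{defect} is its width minus its height.

\begin{construction}[$R_\alpha$]
For $\alpha:\N\to\Two$, let $R_\alpha$ consist of a least element $\bot$ and those rectangles in $[0,1]^2$ whose defect is either $0$, or $2^{-n-8}$ for some $n$ with $\alpha_n=1$. We order them by reverse inclusion. The map $g_k$ fixes $\bot$ and moves each side of a rectangle outwards by $2^{-k}$, returning $\bot$ if the result is not contained in $[0,1]^2$. The list $M_k$ consists of $\bot$ and the members of $R_\alpha$ whose coordinates are multiples of $2^{-k-3}$.

We write $R_0$ for the case that $\alpha$ is constantly $0$, so that $R_0$ consists of $\bot$ and the squares. We write $R_0^\top$ for $R_0$ with a new greatest element $\top$, which is fixed by each $g_k$ and added to each $M_k$.
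\end{construction}

\begin{lemma}
$R_\alpha$ and $R_0^\top$ are FS-systems.
\end{lemma}
\begin{proof}
Membership and order are decidable, and $g_k$ is monotone and equal to $g_{k+1}^2$. For (F2), we may assume that $x$ is a rectangle with $g_kx\neq\bot$. Put $h=2^{-k-3}$ and move each side of $x$ outwards by $4h$. Round the left, right and bottom coordinates down to multiples of $h$. Let $e$ be the defect of $x$, and let $e'$ be $e$ if $e\ge h$ and $0$ otherwise. Then $e'$ is a multiple of $h$ and $0\le e-e'<h$. Choose the top coordinate so that the defect is $e'$. These adjustments move each side by less than $2h$, so the result is a member of $M_k$ between $g_kx$ and $x$.
\end{proof}

For the rest of Section~\ref{s:exp}, put $\varepsilon=2^{-8}$, write $g$ for $g_8$ and $M$ for the list $M_8$ of $R_0$, and let $\T$ be the test consisting of the pairs $(m,g^4m)$ with $m\in M$. It applies to maps from $\D(R_\alpha)$ to either $\D(R_0)$ or $\D(R_0^\top)$. The identity of $\D(R_0)$ passes $\T$.

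\begin{lemma}[Rectangles cannot be rounded to squares]\label{rounding}
Suppose that $\alpha_n=1$.
\begin{enumerate}
\item If $f:\D(R_\alpha)\to\D(R_0^\top)$ passes $\T$, then $\top\in f(\dn x)$ for some $x:R_\alpha$.
\item No map $\D(R_\alpha)\to\D(R_0)$ passes $\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (ii) follows from (i) by composing with the inclusion $\D(R_0)\to\D(R_0^\top)$. For (i), let $\delta=2^{-n-8}$ and $N=2^{n+6}$, so that $N\delta=1/4$. In coordinates with origin $(1/4,1/4)$ and unit $\delta$, consider
\begin{align*}
S(i,j,s)&=[i,i+s]\times[j,j+s]&&(0\le i,j,s\le N+1),\\
W(i,j,s)&=[i,i+s+1]\times[j,j+s]&&(1\le i,j,s\le N).
\end{align*}
These belong to $R_\alpha$, the latter because $\alpha_n=1$. Let $C$ be the finite poset consisting of them, of the corners of the squares $S(i,j,s)$ regarded as degenerate squares, and of $M$. Lemma~\ref{disc} gives a monotone $\varphi:C\to R_0^\top$ with $\varphi(x)\in f(\dn x)$ for $x\in C$ and $g^4m\le\varphi(m)$ for $m\in M$. If $\varphi$ takes the value $\top$, we are done. We assume that it does not, and derive a contradiction.

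\begin{claim}
If $x=S(i,j,s)$, then $\varphi(x)$ is a square, and each of its four coordinates is within $5\varepsilon$ of the corresponding coordinate of $x$.
\end{claim}

Let $y$ be $x$ or a corner of $x$, and take $m\in M$ with $gy\le m\le y$. Then $g^5y\le g^4m\le\varphi(m)\le\varphi(y)$. Since $y\subseteq[1/4,3/4+2\delta]^2$, we have $g^5y\ne\bot$. So $\varphi(y)$ is a square contained in the $5\varepsilon$-enlargement of $y$. Taking $y=x$ bounds $\varphi(x)$ from outside. For each corner $y$, the square $\varphi(x)$ contains $\varphi(y)$, and this bounds it from inside. The claim follows.

Let $e_l,e_r,e_b,e_t$, as functions of $(i,j,s)$, be the left, right, bottom and top coordinates of $\varphi(S(i,j,s))$ minus those of $S(i,j,s)$, measured in the original units. They are bounded by $5\varepsilon$ in absolute value. As both figures are squares,
\begin{equation}\label{square}
e_r-e_l=e_t-e_b .
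\end{equation}
The rectangle $W(i,j,s)$ contains $S(i,j,s)$ and $S(i+1,j,s)$, and it is contained in $S(i,j,s+1)$ and $S(i,j-1,s+1)$. By monotonicity, $\varphi(W(i,j,s))$ is a square with
\begin{align*}
\text{width}&\ \ge\ (s+1)\delta+e_r(i+1,j,s)-e_l(i,j,s),\\
\text{height}&\ \le\ s\delta+e_t(i,j-1,s+1)-e_b(i,j,s+1).
\end{align*}
Its width equals its height. Eliminating $e_l(i,j,s)$ by \eqref{square}, we obtain
\begin{align*}
\delta\ \le\ &\bigl(e_t(i,j-1,s+1)-e_t(i,j,s)\bigr)-\bigl(e_b(i,j,s+1)-e_b(i,j,s)\bigr)\\
&-\bigl(e_r(i+1,j,s)-e_r(i,j,s)\bigr).
\end{align*}
Sum this over $1\le i,j,s\le N$. The three sums telescope, leaving at most $4N^2$, $2N^2$ and $2N^2$ terms. Hence $N^3\delta\le 8N^2\cdot5\varepsilon$. This says that $1/4\le40/256$, which is false.
\end{proof}

\subsection{Necessity of Omniscience}

\begin{theorem}\label{wlpo}
If $\D(R_0)^{\D(R_\alpha)}$ is a coherent domain for every $\alpha$, then WLPO holds. In particular, WLPO holds if there is a class of domains that contains all FS-domains and is closed under exponentials.
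\end{theorem}
\begin{proof}
For $m\in M$, let $a_m=(gm\Rightarrow g^3m)$ and $b_m=(g^2m\Rightarrow g^2m)$. Since $g^3m\in b_m(\dn gm)$, we have $a_m\ll b_m$ by Lemma~\ref{step}(ii). Coherence gives a list $F$ for these pairs.

If $F$ has a member, then that member passes $\T$ by Lemma~\ref{step}(iii). So $\alpha_n=0$ for all $n$, by Lemma~\ref{rounding}(ii). If $F$ is empty, then the $b_m$ have no upper bound. So $\alpha$ is not constantly $0$, for otherwise the identity would be one.

A class as in the second statement contains $X=\D(R_0)^{\D(R_\alpha)}$ and $Q^X$. Then $X$ is coherent by Lemma~\ref{six}.
\end{proof}

\begin{lemma}\label{lpo}
If $\D(R_0^\top)^{\D(R_\alpha)}$ is an FS-domain for every $\alpha$, then LPO holds.
\end{lemma}
\begin{proof}
Call an element $f$ of a domain \emph{located} if, whenever $u\ll v$, either $u\below f$ or $v\not\below f$. In an FS-domain, each principal ideal $\dn w$ is located. Indeed, take $z\in v$ with $u\subseteq\dn z$. If $z\le w$, then $u\subseteq\dn w$, and otherwise $z\notin\dn w$. So every element of an FS-domain is a directed supremum of located elements.

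Let $p$ be the proposition $\exists_n\,\alpha_n=1$, and define $h:\D(R_\alpha)\to\D(R_0^\top)$ by
\[
h(I)=(I\cap R_0)\cup\{z:R_0^\top\mid p\}.
\]
This set is directed: two elements of $I\cap R_0$ have a $\prec$-upper bound in $I$, and if that bound is not in $R_0$, then $p$ holds and we can use $\top$. The map $h$ is continuous and passes $\T$. By Lemma~\ref{step}(i), some located $f\below h$ passes $\T$, and then so does $f\circ G_k$ for some $k$.

Put $j=k+2$. For $m$ in the list $M_j$ of $R_\alpha$, let $u_m=(g_jm\Rightarrow\top)$ and $v_m=(g_j^2m\Rightarrow\top)$. Then $u_m\ll v_m$ by Lemma~\ref{step}(ii). As $f$ is located, there are two cases.

If $u_m\below f$ for some $m$, then $\top\in f(\dn m)\subseteq h(\dn m)$, so $p$ holds. Otherwise $v_m\not\below f$ for all $m$, and we show that $p$ is false. If $p$ held, then Lemma~\ref{rounding}(i) would give $x$ with $\top\in f(G_k(\dn x))\subseteq f(\dn g_kx)$. Take $m\in M_j$ with $g_jx\le m$. Then $g_kx\le g_j^4x\le g_j^2m$, so $\top\in f(\dn g_j^2m)$ and $v_m\below f$, a contradiction.
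\end{proof}

\subsection{Sufficiency of Omniscience}\label{s:suff}

Fix FS-systems $P$ and $P'$ and let $X=\D(P')^{\D(P)}$. The order of $X$ has small values, because it can be checked on principal ideals. Define $\Gamma_k:X\to X$ by $\Gamma_kh=G_k\circ h\circ G_k$. These maps increase with $k$ and have supremum $\id$. By \eqref{GG} we have $\Gamma_k\below\Gamma_{k+2}^2$.

\begin{definition}[$k$-fact, decidable map]
A \emph{$k$-fact} of $h:X$ is a pair $(m,m')$, with $m$ in the list $M_k$ of $P$ and $m'$ in that of $P'$, such that $m'\in h(\dn m)$. The map $h$ is \emph{decidable} if $y\in h(\dn x)$ is decidable for all $x$ and $y$.
\end{definition}

\begin{lemma}\label{facts}
If $z\in(\Gamma_kh)(I)$, then $z\in(m\Rightarrow m')(I)$ for some $k$-fact $(m,m')$ of $h$. Consequently:
\begin{enumerate}
\item if every $k$-fact of $h$ is a $k$-fact of $h'$, then $\Gamma_kh\below h'$;
\item if $h$ is decidable, then $\Gamma_kh\ll h$.
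\end{enumerate}
\end{lemma}
\begin{proof}
There are $x\in I$ and $y\in h(\dn g_kx)$ with $z\prec g_ky$. By (F2), take $m$ and $m'$ with $g_kx\le m\le x$ and $g_ky\le m'\le y$. Then $m'\in h(\dn m)$ and $m\in I$ and $z\prec m'$. Now (i) follows from Lemma~\ref{step}(ii). For (ii), the $k$-facts of a decidable map form a test, so (i) and Lemma~\ref{step}(i) apply.
\end{proof}

Under LPO, every arithmetical statement about decidable relations on $\N$ is decidable. Passing to characteristic functions and least witnesses requires no choice.

\begin{lemma}\label{lists}
Assume LPO. For each $k$ we can construct a finite list $N_k$ of decidable maps with the following property. For every $h:X$ and every finite list $L$ of $k$-facts of $h$, there is $f\in N_k$ such that $\Gamma_kf\below h$ and $(m\Rightarrow m')\below f$ for all $(m,m')\in L$.
\end{lemma}
\begin{proof}
Let $C_r$ be the finite set of elements of $P$ that lie in $M_k$ or have code at most $r$. The \emph{pattern} of a monotone $\varphi:C_r\to P'$ is the set of $(m,m')\in M_k\times M_k$ with $m'\le\varphi(m)$. A pattern is \emph{persistent} if it occurs for every $r$. By LPO this is decidable, and a pattern that is not persistent fails to occur for some $r$, and hence for all larger $r$. There are finitely many patterns, so we find $r_0$ such that every monotone map $C_{r_0}\to P'$ has a persistent pattern.

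Let $\sigma$ be persistent, and let $\varphi_r$ be the monotone map on $C_r$ with pattern $\sigma$ and least code. We define a decidable relation $\rho$ on $P\times P'$ by going through the pairs $(x,y)$ in order. We declare $\rho(x,y)$ true if infinitely many $r$ satisfy $y\le\varphi_r(x)$ and agree with the earlier decisions, and false otherwise. Then for any finite set of pairs there are arbitrarily large $r$ such that $\rho(x,y)\iff y\le\varphi_r(x)$ on that set. We call such $r$ \emph{suitable} for the set. Put
\[
f_\sigma(I)=\{z\mid\text{$z\prec y$ and $\rho(x,y)$ for some $x\in I$ and $y:P'$}\}.
\]

This is a lower set containing $\bot$. To see that it is directed, let $z_i\le g_ly_i$ and $\rho(x_i,y_i)$ with $x_i\in I$, for $i=1,2$. Take $x\in I$ above $x_1$ and $x_2$, and take $r$ suitable for the pairs $(x_i,y_i)$ and the pairs $(x,m')$ with $m'\in M_{l+1}$. Choose $m'\in M_{l+1}$ with $g_{l+1}\varphi_r(x)\le m'\le\varphi_r(x)$. Then $\rho(x,m')$ holds and
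\[
z_i\le g_{l+1}^2\varphi_r(x)\le g_{l+1}m'.
\]
So $z_1,z_2\prec m'$, and interpolation gives the required bound. Hence $f_\sigma:X$, and $f_\sigma$ is decidable by LPO.

If $(m,m')\in\sigma$, then $\rho(m,m')$, so $(m\Rightarrow m')\below f_\sigma$. Conversely, let $(m,m')$ be a $k$-fact of $f_\sigma$, so that $x\prec m$ and $\rho(x,y)$ and $m'\prec y$ for some $x$ and $y$. For suitable $r$ we get $m'\le y\le\varphi_r(x)\le\varphi_r(m)$, so $(m,m')\in\sigma$.

Let $N_k$ list the $f_\sigma$. Given $h$ and $L$, Lemma~\ref{disc} provides a monotone $\varphi:C_{r_0}\to P'$ with $\varphi(x)\in h(\dn x)$ whose pattern $\sigma$ contains $L$. This pattern is persistent and consists of $k$-facts of $h$. So $\Gamma_kf_\sigma\below h$ by Lemma~\ref{facts}(i).
\end{proof}

\begin{theorem}\label{main}
FS-domains are closed under exponentials if and only if LPO holds.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lpo}. For the other, assume LPO. Let $H$ be the set of formal terms built by the operations $\Gamma_k$ from the least map and the members of the lists $N_k$. We identify a term with its value in $X$ and preorder $H$ accordingly. By LPO, the values are decidable maps and the preorder is decidable.

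\begin{claim}
$H$ is an FS-system with the maps $\Gamma_{2k}$.
\end{claim}

We have already noted (F1). For (F2), put $l=2k+2$ and take the list of all $\Gamma_lf$ with $f\in N_l$. Given $h:H$, apply Lemma~\ref{lists} to the list of all $l$-facts of $h$. The resulting $f$ satisfies $\Gamma_lh\below f$ by Lemma~\ref{facts}. Hence $\Gamma_{2k}h\below\Gamma_l^2h\below\Gamma_lf\below h$.

\begin{claim}
If $h:X$ passes a test, then so does some $f:H$ with $f\below h$.
\end{claim}

Let the test consist of the pairs $(x_i,z_i)$, and choose $k$ such that $\Gamma_k^2h$ passes it. There are $x_i'\prec x_i$ and $y_i\in(\Gamma_kh)(\dn g_kx_i')$ with $z_i\prec g_ky_i$. By Lemma~\ref{facts}, we have $y_i\in(m_i\Rightarrow m_i')(\dn g_kx_i')$ for certain $k$-facts $(m_i,m_i')$ of $h$. Lemma~\ref{lists} gives $f\in N_k$ with $\Gamma_kf\below h$ and $y_i\in f(\dn g_kx_i')$ for all $i$. Then $\Gamma_kf$ passes the test, which proves the claim.

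Now fix $h:X$ and consider the small family of all $\Gamma_kf$ with $k:\N$ and $f:H$ and $f\below h$. Its members are way below $h$ by Lemma~\ref{facts}(ii). By the second claim and Lemma~\ref{step}(i), each test passed by $h$ is passed by a member. So $h$ is the least upper bound of the family. The family is directed, because the $k$-facts of $f$ and the $k'$-facts of $f'$ form a test passed by $h$, and a map that passes it is above $\Gamma_kf$ and $\Gamma_{k'}f'$.

By Lemma~\ref{criterion}, $H$ is a small basis of $X$. For $f,f':H$, we have $f\ll f'$ if and only if $f\below\Gamma_{2k}f'$ for some $k$, by Lemma~\ref{facts}(ii). Therefore $X\cong\Idl(H,\ll)=\D(H)$.
\end{proof}

\subsection{Computability}

In this subsection we reason classically. We use a liberal notion of effective presentation (cf.~\cite{Smyth77}), which makes the negative result stronger. A dcpo is \emph{effectively given} if it is presented as $\Idl(B,\prec)$ for a computably enumerable (c.e.) abstract basis. A map $f$ between such dcpos is \emph{computable} if the relation $y\in f(\dn x)$ is c.e. An FS-system is \emph{computable} if its carrier, order, maps $g_k$ and lists $M_k$ are computable, uniformly in $k$.

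\begin{theorem}\label{computable}
There is a computable FS-system $P$ such that $D=\D(P)$ has the following properties.
\begin{enumerate}
\item There is no uniformly computable sequence of maps $f_i:D\to D$ such that every computable map $D\to D$ is the supremum of a directed family of the $f_i$.
\item There is no effectively given dcpo $X$ with a computable map $\mathsf{ev}:X\times D\to D$ such that every computable map $D\to D$ has the form $\mathsf{ev}(x,-)$.
\end{enumerate}
In particular, $D^D$ has no effective presentation with computable evaluation, and no cartesian closed category of effectively given dcpos and all computable maps between them contains $D$.
\end{theorem}
\begin{proof}
Enumerate the Turing machines so that machine $0$ does not halt. Let $\alpha^e_n=1$ if and only if machine $e$ halts in exactly $n$ steps. Let $P$ be the disjoint union of the $R_{\alpha^e}$ with their least elements identified, and write $x^e$ for the copy of $x:R_{\alpha^e}$. The map $g_k$ acts as before on the components $e\le k$ and sends the others to $\bot$. The list $M_k$ is the union of the lists $M_k$ of the components $e\le k$. This is a computable FS-system.

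There are computable maps $s_e:\D(R_{\alpha^e})\to D$ and $r_e:D\to\D(R_{\alpha^e})$ given by $s_e(I)=\{x^e\mid x\in I\}$ and $r_e(J)=\{x\mid x^e\in J\}$. Let $\T_e$ be the test consisting of the pairs $(m^e,(g^4m)^0)$ with $m\in M$. A map $f:D\to D$ passes $\T_e$ if and only if $r_0\circ f\circ s_e$ passes $\T$.

If machine $e$ halts, then no map passes $\T_e$, by Lemma~\ref{rounding}(ii). If it does not halt, then $R_{\alpha^e}=R_0$ and the computable map $s_0\circ r_e$ passes $\T_e$. Given a sequence as in (i), machine $e$ would therefore run forever exactly when some $f_i$ passes $\T_e$. This condition is c.e., which is impossible.

Given $X$ as in (ii), the maps $\mathsf{ev}(\dn b,-)$, with $b$ in the basis of $X$, would form a sequence as in (i). An exponential of $D$ by itself would be such an $X$.
\end{proof}

\section{RB-Domains}\label{s:rb}

\subsection{Cartesian Closure}

\begin{definition}[Approximated through, RB-domain]
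A pointed dcpo $X$ is \emph{approximated through} a small family of dcpos $(Y_i)$ if we have maps $s_i:X\to Y_i$ and $r_i:Y_i\to X$ such that the composites $u_i=r_i\circ s_i$ form a directed family with supremum $\id$. It is an \emph{RB-domain} if it is approximated through some family of ideal completions of finite pointed posets.
\end{definition}

Classically, this says that the identity is a directed supremum of maps with finite image, which is the usual description of the retracts of bifinite domains~\cite{AJ94}.

\begin{lemma}\label{through}
Let $X$ be approximated through domains $Y_i$ with specified small bases. Then $X$ is a domain, and it is coherent if every $Y_i$ is.
\end{lemma}
\begin{proof}
Let $b$ range over the basis of $Y_i$. The order of $X$ has small values, since $x\below y$ holds if and only if $b\ll s_ix$ implies $b\ll s_iy$ for all $i$ and $b$. If $b\ll s_ix$, then $r_ib\ll x$. Indeed, $x\below\bigsqcup_jy_j$ gives $b\below s_iy_j$ for some $j$, and so $r_ib\below y_j$. The elements $r_ib$ with $b\ll s_ix$ have least upper bound $x$.

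Suppose that $b\ll s_ix$. By interpolation, $b\ll s_iu_jx$ for some $j$, and so $r_ib\ll u_jx$. Hence, for every $l$ with $u_l\sqsupseteq u_j$, there is a basis element $b'\ll s_lx$ with $r_ib\below r_lb'$. Thus these elements form a directed family, and Lemma~\ref{criterion} applies.

Given finitely many pairs $a_t\ll x_t$, the same argument gives a single $l$ and elements $b_t\ll s_lx_t$ with $a_t\below r_lb_t$. If $F$ is a list for the pairs $b_t\ll s_lx_t$, then its image under $r_l$ is a list for the pairs $a_t\ll x_t$.
\end{proof}

For a finite poset $F$, we write $E^F$ for the dcpo of monotone maps $F\to E$. It is isomorphic to $E^{\Idl(F)}$ by the universal property of the ideal completion~\cite{dJE21}.

\begin{lemma}\label{finite}
Let $E$ be a domain with small basis $B$ and let $F$ be a finite poset. The monotone maps $F\to B$ form a small basis of $E^F$, and $\ll$ is pointwise in $E^F$. If $E$ is coherent, then so is $E^F$.
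\end{lemma}
\begin{proof}
Since $F$ is finite, a map that is pointwise way below $f$ is way below $f$. By Lemma~\ref{disc}, those with values in $B$ form a directed family with supremum $f$. This gives the first two assertions.

We prove coherence by induction on the size of $F$, the empty case being trivial. Let $a_t\ll b_t$ be given and let $p$ be maximal in $F$. Take a list for the restrictions to $F\setminus\{p\}$, with members way above the restricted $a_t$. For each member $\varphi$, choose $\varphi'\ll\varphi$ above the restricted $a_t$. Apply coherence of $E$ to the pairs $a_t(p)\ll b_t(p)$ together with the pairs $\varphi'(q)\ll\varphi(q)$ for $q<p$, and extend $\varphi'$ to $p$ by each member of the resulting list. These extensions are monotone and above the $a_t$. An upper bound $f$ of the $b_t$ is above some $\varphi$ on $F\setminus\{p\}$. Then $f(p)$ is above all $b_t(p)$ and all $\varphi(q)$ with $q<p$, so $f$ is above one of the extensions.
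\end{proof}

\begin{theorem}\label{rb}
RB-domains are coherent domains and are closed under finite products and exponentials. If $D$ is an RB-domain and $E$ is a domain, then $E^D$ is a domain, which is coherent if $E$ is.
\end{theorem}
\begin{proof}
RB-domains are coherent domains by Lemmas~\ref{fscoh} and~\ref{through}, and products are approximated through products of finite posets. Let $D$ be approximated through $(\Idl(F_i))$. Composition with $r_i$ and $s_i$ approximates $E^D$ through $(E^{F_i})$, so the last assertion follows from Lemmas~\ref{through} and~\ref{finite}.

If $E$ is approximated through $(\Idl(F_j'))$, then composition on both sides approximates $E^D$ through the dcpos $\Idl(F'_j)^{F_i}$. By Lemma~\ref{finite}, each of these is the ideal completion of the finite pointed poset of monotone maps $F_i\to F_j'$.
\end{proof}

\subsection{A Characterization}

Classically, all exponentials of FS-domains are coherent, and some FS-domains are not RB-domains. So a converse to Theorem~\ref{rb} within the FS-domains needs a non-classical hypothesis. We use countable choice and the following consequence of Brouwer's weak continuity principle~\cite[Chapter~4]{TvD}, for families of propositions $A$ in any universe.

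\begin{definition}[Weak continuity]
If for every $\alpha:\N\to\Two$ there exists $c:\N$ with $A(\alpha,c)$, then there exist $c$ and $N$ such that $A(\alpha,c)$ holds for every $\alpha$ that vanishes below $N$.
\end{definition}

The next construction builds, from any FS-system, a family of FS-systems that become essentially finite as soon as $\alpha$ takes the value $1$.

\begin{construction}[$E_\alpha$]
Fix an FS-system $P$ and a number $j\ge2$. Given $\alpha:\N\to\Two$, write $k\le\nu$ if $k\le j$ or $\alpha$ vanishes below $k$. Write $\nu=n$ if $n\le\nu$ holds and $n+1\le\nu$ does not. Both relations are decidable. We proceed in three steps.

\emph{Adding a counter.} Let $P^+$ consist of a new least element $\bot$ and the pairs $(x,r)$, with $x:P$ and $r$ a dyadic rational in $[0,1]$, under the product order. Put $g_k(x,r)=(g_kx,r-2^{-k})$ if $r\ge2^{-k}$, and let $g_k$ take the value $\bot$ elsewhere. Let $M_k^+$ consist of $\bot$ and the pairs $(m,r)$ with $m\in M_k$ and $r$ a multiple of $2^{-k}$. This is an FS-system. Let $F_n$ be the closure of $M_0^+\cup\dots\cup M_n^+$ under $g_0,\dots,g_n$. It is finite, because each application lowers the counter by at least $2^{-n}$ or gives $\bot$.

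\emph{Truncating.} Let $A_\alpha$ be the disjoint union of the $F_n$ with $n\le\nu$, preordered as in $P^+$. We suppress the index $n$. If $k\le\nu$, use the list $M_k^+$ and the map $g_k$ of $P^+$, which sends $F_n$ into $F_{\max(n,k)}$. Otherwise $A_\alpha$ is finite, and we use the list of all its elements and the identity map. This is again an FS-system. For (F1), note that either $k+1\le\nu$ or $g_{k+1}$ is the identity.

\emph{Doubling.} Let $B_\alpha$ consist of the elements of $A_\alpha$ and the pairs $(L,\tau)$, where $L$ is a non-empty finite list in $A_\alpha$ and $\tau:\Two$. For $p:A_\alpha$, put $p\le(L,\tau)$ if $p$ is below a member of $L$. Put $(L,\tau)\le(L',\tau')$ if $\tau=\tau'$ and each member of $L$ is below a member of $L'$. No pair $(L,\tau)$ is below an element of $A_\alpha$. Let $g_k$ act on lists memberwise, and add to the $k$th separating list all pairs $(L,\tau)$ with $L$ a non-empty sublist of it. Then (F1) and (F2) hold memberwise.

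Finally, put $E_\alpha=\D(B_\alpha)$. If $\nu=n$ for some $n$, then $A_\alpha$ is finite and $\prec$ coincides with $\le$ on $B_\alpha$.
\end{construction}

\begin{theorem}\label{char}
Assume countable choice and weak continuity. For an FS-domain $D$, the following are equivalent:
\begin{enumerate}
\item $D$ is an RB-domain;
\item $E^D$ is a coherent domain for every FS-domain $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{rb} and Lemma~\ref{fscoh} show that (i) implies (ii). Assume (ii), let $D=\D(P)$, and fix $j\ge2$. For $I:D$ and $\theta:\N\to\Two$, define subsets of $B_\alpha$ by
\begin{align*}
J(I)&=\{p:A_\alpha\mid\text{$p=\bot$, or $p=(x,r)$ with $x\in I$ and $r<1$}\},\\
h_\theta(I)&=J(I)\cup\{(L,\theta_n)\mid\nu=n\text{ and }L\subseteq J(I)\}.
\end{align*}

\begin{claim}
$h_\theta$ is a continuous map $D\to E_\alpha$.
\end{claim}

The set $h_\theta(I)$ is a lower set containing $\bot$, and each membership in it depends on finitely many elements of $I$. It remains to check directedness. If $\nu=n$ for some $n$, we bound two elements by concatenating lists, regarding $p:A_\alpha$ as a one-element list. This covers the case that one of the two elements is of the form $(L,\tau)$. So let $(x_i,r_i)\in J(I)$ for $i=1,2$. Choose $y\in I$ and $k\ge1$ with $x_i\le g_{k-1}y$ and $r_i\le1-2^{1-k}$, and choose $m\in M_k$ with $g_ky\le m\le y$. If $k\le\nu$, then $p=(m,1-2^{-k})$ lies in $J(I)$ and $(x_i,r_i)\le g_kp$. Otherwise $\nu=n$ for some $n<k$. This proves the claim.

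\begin{claim}
There exists a map $u:D\to D$ with $G_{j-2}\below u\below\id$ that factors through the ideal completion of a finite pointed poset.
\end{claim}

For $m\in M_j$, put $\hat m=(m,1)$, which lies in $A_\alpha$ because $j\le\nu$. Consider the step functions
\[
a_m=(m\Rightarrow g_j^2\hat m)\qquad\text{and}\qquad b_m=(g_jm\Rightarrow g_j\hat m)
\]
in $E_\alpha^D$. We have $a_m\ll b_m$ by Lemma~\ref{step}(ii), and $b_m\below h_\theta$ for every $\theta$. Coherence gives a finite list for these pairs, and every $h_\theta$ is above one of its members. Let $\theta^i_n$ be the $i$th binary digit of $n$. By the pigeonhole principle, for every $\alpha$ there exist $i\ne i'$ such that
\begin{equation}\label{between}
\text{some $f:D\to E_\alpha$ is above every $a_m$ and below both $h_{\theta^i}$ and $h_{\theta^{i'}}$.}
\end{equation}
By weak continuity, one pair $i\neq i'$ satisfies \eqref{between} for all $\alpha$ that vanish below some $N$. Choose $n\ge\max(N,j)$ whose $i$th and $i'$th digits differ, and let $\alpha$ have its first $1$ at position $n$. Then $\nu=n$, and the map $f$ satisfies
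\[
f(I)\subseteq h_{\theta^i}(I)\cap h_{\theta^{i'}}(I)=J(I).
\]
So $f$ takes values in the ideal completion of the finite preorder $A_\alpha$. Let $\pi:\Idl(A_\alpha)\to D$ extend the monotone map given by $(x,r)\mapsto\dn x$ and $\bot\mapsto\dn\bot$, and put $u=\pi\circ f$. Then $u\below\id$, because $f(I)\subseteq J(I)$.

For the lower bound, let $x\in I$ and take $m\in M_j$ with $g_jx\le m\le x$. Then $m\in I$. Since $a_m\below f$ and $\prec$ is reflexive on $B_\alpha$, the ideal $f(I)$ contains $g_j^2\hat m=(g_j^2m,1-2^{1-j})$. Hence $\dn g_j^2m\subseteq u(I)$. As $g_{j-2}x\le g_j^4x\le g_j^2m$, we get $G_{j-2}\below u$. This proves the claim.

By countable choice, we have for every $k$ a map $u_k$ with $G_k\below u_k\below\id$, together with such a factorization. The map $v_k=G_k\circ u_k$ factors in the same way, and \eqref{GG} gives
\[
v_k\below G_k\below G_{k+2}\circ G_{k+2}\below v_{k+2}.
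\]
So the maps $v_{2k}$ increase to the identity, and $D$ is an RB-domain.
\end{proof}

\section{Conclusion and Future Work}\label{s:concl}

The classical proof that FS-domains are cartesian closed sorts the continuous maps into finitely many classes and picks a representative of each non-empty class. We have shown that this step cannot be avoided. Whether such a class is non-empty encodes the halting problem, and the closure statement is equivalent to LPO. RB-domains do not have this difficulty, and intuitionistically they are the only FS-domains whose exponentials into all FS-domains are coherent domains. So the recently established difference between the two classes is also a difference in computational content.

Several questions remain open.
\begin{enumerate}[label=\arabic*.]
\item Theorem~\ref{char} does not say that RB-domains form a maximal cartesian closed category, since its condition refers to all FS-domains. We do not know whether there is constructively a largest cartesian closed category of domains containing $Q$.
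\item By Theorem~\ref{computable}, the computable maps between computable FS-domains need not have an effectively listed dense subfamily. We do not know whether they are always dense among the continuous maps.
\item Which subclasses of the FS-domains are constructively closed under both exponentials and the probabilistic powerdomain? The class introduced in~\cite{CKLb} is a natural candidate.
\end{enumerate}
The proofs in this paper have not been formalized in a proof assistant.

\end{document}
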